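\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Reals}{{\mathbb R}}
\newcommand{\Complexes}{{\mathbb C}}
\newcommand{\LOS}{\mbox{$\mathcal{LOS}$}}
\newcommand{\EOS}{\mbox{$\mathcal{EOS}$}}
\newcommand{\cc}{^{\perp\perp}}

\begin{document}

\title{Morphisms of linear orthogonality spaces:\\ a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\parindent0pt\parskip1ex

\noindent The one-dimensional subspaces of a finite-dimensional Hermitian space form a linear orthogonality space. By a theorem of Paseka and Vetterlein, a morphism between two such structures is induced by a generalised semiunitary map if its domain comes from a positive definite space of dimension at least $3$ over a Baer ordered $\star$-field with a Euclidean fixed field.

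We give a short proof that uses only linear algebra. It involves neither two-valued measures nor any version of the fundamental theorem of projective geometry. It applies over arbitrary skew fields with involution, as soon as the domain has an orthogonal basis of at least three vectors of equal length.

{\it Keywords:} Orthogonality spaces; Hermitian spaces; places; generalised semiunitary maps; Wigner-type theorems

{\it MSC:} 81P10; 06C15; 46C05

\end{abstract}

\section{Introduction}

Two pure states of a quantum system can be told apart with certainty exactly if they are orthogonal. This one relation carries a great deal of information. Uhlhorn showed that, from dimension $3$ on, a bijection of the rays of a complex Hilbert space that preserves orthogonality in both directions stems from a unitary or antiunitary operator \cite{Uhl}. One may ask what remains of this fact if the scalars are more general and the map need not be bijective.

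Paseka and Vetterlein have studied this question in their category \LOS\ of linear orthogonality spaces \cite{PaVe1}. Its morphisms may identify distinct points; an example is the passage from hyperreal coordinates to their standard parts. Homomorphisms of the scalar fields must therefore give way to places, and unitary operators to generalised semiunitary maps. The main result of \cite{PaVe1}, Theorem~6.12, states that a morphism is induced by such a map whenever its domain arises from a positive definite Hermitian space of finite dimension $\geq 3$ over a Baer ordered $\star$-field with a Euclidean fixed field.

The proof in \cite{PaVe1} has four stages. A case analysis shows that a morphism sending some line to only two points gives rise to a two-valued measure. Such measures are then excluded: the problem is reduced to a Euclidean subfield of $\Reals$ and settled there by a limit argument modelled on \cite{Pir}. Next, the fundamental theorem of projective geometry for non-degenerate lineations \cite{Mach,Fau} is invoked and supplies a generalised semilinear map. Finally, this map is shown to respect the inner product.

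We know of no other proof of the general statement. The closest later work concerns Hilbert spaces. Pankov and Vetterlein \cite{PnVe} describe the orthogonality-preserving self-maps of $P(\Complexes^n)$ by a similar route, with Gleason's theorem at the second stage, and \v Semrl \cite{Sem} bases his treatment of these maps on Gleason's theorem as well. A related result on Grassmannians is due to Chirvasitu \cite{Chi}. General Hermitian spaces are considered in \cite{PaVe2}, but under the different hypothesis of adjointability.

The present proof replaces the four stages by two computations. The first shows that a morphism carries an orthogonal basis of vectors of equal length to a system of the same kind (Lemma~\ref{lem:frame}). This rules out degeneracy and fixes the scale of the inner product at once. The second evaluates the orthogonality of a single pair of vectors and yields the preservation of sums, products, and the involution simultaneously (Lemma~\ref{lem:place}). No result of the papers mentioned is used.

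Some of the underlying ideas are known. The points occurring in the first computation belong to the $13$-ray configuration of Yu and Oh \cite{YuOh}. The computation was suggested by the fact that the orthogonality graph of these rays has no $3$-colouring; see, e.g., \cite[Section~4.1]{MaRo}. Reading off a map of scalars from the coordinate lines is the classical procedure in projective geometry and in proofs of Wigner's theorem \cite{Bar}. That it leads to places in the non-injective case goes back to Klingenberg and Rad\'o \cite{Kli,Rad}. Our encoding of the arithmetic in one ternary operation is in the spirit of Hall's ternary rings \cite{Hal}.

Section~\ref{sec:Hermitian} contains the definitions. The two computations are carried out in Sections~\ref{sec:basis} and~\ref{sec:place}. In Section~\ref{sec:representation}, we write down the representing map and add two examples. Section~\ref{sec:Conclusion} closes the paper with a few remarks.

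\section{Hermitian spaces and morphisms}
\label{sec:Hermitian}

Our terminology is that of \cite{PaVe1}. A {\it $\star$-sfield} is a skew field $K$ with an antiautomorphism $^\star$ of order at most $2$. A {\it Hermitian space} over $K$ is a left linear space $H$ with a biadditive form $(\cdot,\cdot) \colon H \times H \to K$ such that
\[ (\alpha x, \beta y) = \alpha \, (x,y) \, \beta^\star, \qquad (y,x) = (x,y)^\star, \qquad (x,x) \neq 0 \text{ for } x \neq 0. \]
The last condition is called anisotropy, and $(x,x)$ is the {\it length} of $x$. We write $x \perp y$ for $(x,y) = 0$ and $[x]$ for the span of $x$. The set $P(H) = \{ [x] \colon x \neq 0 \}$ inherits the relation $\perp$. For $A \subseteq P(H)$, the set of points orthogonal to all members of $A$ is denoted by $A^\perp$.

Throughout, $H$ and $H'$ are finite-dimensional Hermitian spaces over the $\star$-sfields $K$ and $K'$, respectively.

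For mutually orthogonal $p_1, \ldots, p_k \in P(H)$, the sets $A\cc$ with $A \subseteq \{p_1, \ldots, p_k\}$ form a Boolean algebra ${\mathcal B}(p_1, \ldots, p_k)$. Its top element is $P(p_1 + \ldots + p_k)$.

\begin{definition}
A map $\phi \colon P(H) \to P(H')$ is a {\it morphism} in \LOS\ if it preserves $\perp$ and, for all mutually orthogonal $p_1, \ldots, p_k$, the assignment $B \mapsto \phi(B)\cc$ is an isomorphism from ${\mathcal B}(p_1, \ldots, p_k)$ to ${\mathcal B}(\phi(p_1), \ldots, \phi(p_k))$.
\end{definition}

We abbreviate $\phi([x])$ to $\phi[x]$ and we put $\phi[0] = \{0\}$. Comparing the top elements for $k = 2$, we see that a morphism satisfies, for all $x, y \in H$,
\begin{equation} \tag{M} \label{M}
x \perp y \quad\text{implies}\quad \phi[x] \perp \phi[y] \;\text{ and }\; \phi[x+y] \subseteq \phi[x] + \phi[y].
\end{equation}
This is the only property of morphisms that we shall use.

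A subring $F$ of $K$ is a {\it valuation ring} if it contains $\alpha$ or $\alpha^{-1}$ for each $\alpha \neq 0$. A {\it place} from $K$ to $K'$ is a ring homomorphism $\rho$ from a valuation ring $F$ to $K'$ whose kernel is the set of non-units of $F$.

\begin{definition}
Let $\rho \colon F \to K'$ be a place and let $F_H$ be an $F$-submodule of $H$. An additive map $U \colon F_H \to H'$ is {\it generalised semilinear} if $U(\alpha x) = \rho(\alpha) U(x)$ for $\alpha \in F$ and $x \in F_H$, and each point of $P(H)$ is spanned by some $x \in F_H$ with $U(x) \neq 0$. It is {\it generalised semiunitary} if, in addition, there are $\lambda \in K$ and $\lambda' \in K'$ such that
\[ (U(x), U(y)) \;=\; \rho((x,y) \lambda) \, \lambda' \quad\text{for all } x, y \in F_H. \]
We say that $U$ {\it induces} $\phi$ if $\phi[x] = [U(x)]$ whenever $x \in F_H$ and $U(x) \neq 0$.
\end{definition}

\section{The image of an orthogonal basis}
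\label{sec:basis}

In this section and the next, we assume that $H$ has an orthogonal basis $e_1, \ldots, e_n$ of vectors of equal length, where $n \geq 3$, and we fix a morphism $\phi \colon P(H) \to P(H')$. The subspaces $E_i = \phi[e_i]$ are mutually orthogonal. By anisotropy, their sum is direct.

We first note that $\phi$ is compatible with the deletion of coordinates.

\begin{lemma} \label{lem:projection}
Every $v \in \phi[\xi_1 e_1 + \ldots + \xi_n e_n]$ has the form $v = v_1 + \ldots + v_n$ with $v_i \in E_i$, and
\[ \textstyle \sum_{i \in S} v_i \;\in\; \phi\big[ \sum_{i \in S} \xi_i e_i \big] \quad\text{for each } S \subseteq \{1, \ldots, n\}. \]
\end{lemma}

\begin{proof}
Let $x = \sum_{i \in S} \xi_i e_i$ and $y = \sum_{i \notin S} \xi_i e_i$. By \eqref{M}, $v = a + b$ with $a \in \phi[x]$ and $b \in \phi[y]$. Repeated use of \eqref{M} gives $a \in \sum_{i \in S} E_i$ and $b \in \sum_{i \notin S} E_i$. Hence $v$ has the indicated form and $a = \sum_{i \in S} v_i$.
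\end{proof}

The following lemma takes over the role that two-valued measures play in \cite{PaVe1}.

\begin{lemma} \label{lem:frame}
There are non-zero vectors $u_1 \in E_1, \ldots, u_n \in E_n$ of equal length such that $\phi[e_i + e_j] = [u_i + u_j]$ for all $i \neq j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:projection}, we may write $\phi[e_1 + \ldots + e_n] = [u_1 + \ldots + u_n]$ with $u_i \in E_i$, and then $u_i + u_j \in \phi[e_i + e_j]$ for $i \neq j$. At least one of the lengths $d_i = (u_i,u_i)$ is non-zero. It therefore suffices to show that they all coincide.

We claim that, for distinct indices $i, j, k$,
\begin{equation} \label{fml:collapse}
d_i \neq d_k \quad\text{implies}\quad \phi[e_i - e_j + e_k] = E_j.
\end{equation}
Indeed, if $d_i \neq d_k$, then $u_i$ and $u_k$ are not both $0$, so that $u_i + u_k$ spans $\phi[e_i + e_k]$. By \eqref{M}, $\phi[e_i - e_j + e_k]$ is thus spanned by a vector $w = \alpha (u_i + u_k) + v$, where $\alpha \in K'$ and $v \in E_j$. As $e_i - e_j + e_k$ is orthogonal to $e_i + e_j$ and to $e_j + e_k$, the vector $w$ is orthogonal to $u_i + u_j$ and to $u_j + u_k$. Taking the difference, we get
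\[ 0 \;=\; (w, u_i - u_k) \;=\; \alpha (d_i - d_k). \]
Hence $\alpha = 0$, which proves \eqref{fml:collapse}.

Suppose now that the lengths are not all equal. Choose three of them that are not all equal; then one of the three differs from both others, say $d_i \neq d_j$ and $d_i \neq d_k$. By \eqref{fml:collapse},
\[ \phi[e_i - e_j + e_k] = E_j \quad\text{and}\quad \phi[e_i + e_j - e_k] = E_k. \]
Both arguments are orthogonal to $e_j + e_k$. Hence $\phi[e_j + e_k]$ is orthogonal to $E_j + E_k$. But it is also contained in $E_j + E_k$, which contradicts anisotropy.
\end{proof}

\section{The place associated with a morphism}
\label{sec:place}

We fix $u_1, \ldots, u_n$ according to Lemma~\ref{lem:frame} and begin with a standard normalisation. Let $c = (e_1,e_1)$ and $d = (u_1,u_1)$. The form $(\cdot,\cdot)\, c^{-1}$ on $H$ is Hermitian with respect to the involution $\alpha \mapsto c \alpha^\star c^{-1}$, and it defines the same orthogonality relation as before. We pass to this form and this involution, and we treat $H'$ in the same way, using $d$. In this section, both $e_1, \ldots, e_n$ and $u_1, \ldots, u_n$ are thus orthonormal.

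We shall read $[u_i + \infty\, u_j]$ as $[u_j]$. For $i \neq j$, each point in $E_i + E_j$ then equals $[u_i + \eta u_j]$ for exactly one $\eta \in K' \cup \{\infty\}$.

\begin{lemma} \label{lem:rho}
There is a map $\rho \colon K \to K' \cup \{\infty\}$ such that
\[ \phi[e_i + \alpha e_j] \;=\; [u_i + \rho(\alpha) u_j] \quad\text{for all $i \neq j$ and $\alpha \in K$.} \]
\end{lemma}

\begin{proof}
For each pair $i \neq j$, the equation defines a map $\rho_{ij}$. Let $i, j, k$ be distinct. By \eqref{M} and Lemma~\ref{lem:frame},
\[ \phi[e_i + \alpha (e_j + e_k)] \;=\; [\eta u_i + \theta (u_j + u_k)] \]
for some $\eta, \theta \in K'$ that are not both $0$. Lemma~\ref{lem:projection} yields $\phi[e_i + \alpha e_j] = [\eta u_i + \theta u_j]$ and $\phi[e_i + \alpha e_k] = [\eta u_i + \theta u_k]$. Thus $\rho_{ij} = \rho_{ik}$. Starting from $(e_i + e_k) + \alpha e_j$ instead, we get $\rho_{ij} = \rho_{kj}$. Hence either index may be replaced with a third one. This also allows us to swap them, $\rho_{ij} = \rho_{ik} = \rho_{jk} = \rho_{ji}$, and so all these maps coincide.
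\end{proof}

We put $F = \{ \alpha \in K \colon \rho(\alpha) \neq \infty \}$. Clearly $\rho(0) = 0$, and $\rho(1) = 1$ by Lemma~\ref{lem:frame}. For $\alpha \neq 0$, we have $[e_1 + \alpha e_2] = [e_2 + \alpha^{-1} e_1]$ and hence
\begin{equation} \label{fml:inverse}
\rho(\alpha) = \infty \quad\text{if and only if}\quad \rho(\alpha^{-1}) = 0.
\end{equation}

\begin{lemma} \label{lem:coordinates}
Let $x = \sum_j \xi_j e_j$ and $\phi[x] = [\sum_j \eta_j u_j]$, and let $i$ be an index such that $\xi_i = 1$.
\begin{enumerate}[{\rm (i)}]
\item If $\xi_j \in F$, then $\eta_j = \eta_i \, \rho(\xi_j)$.
\item We have $\eta_i \neq 0$ if and only if $\xi_1, \ldots, \xi_n \in F$. In this case, $\phi[x] = [\sum_j \rho(\xi_j) u_j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j \neq i$, Lemmas~\ref{lem:projection} and~\ref{lem:rho} give $\eta_i u_i + \eta_j u_j \in [u_i + \rho(\xi_j) u_j]$. This means $\eta_j = \eta_i \rho(\xi_j)$ if $\xi_j \in F$, and $\eta_i = 0$ if $\xi_j \notin F$. As $\rho(\xi_i) = 1$ and the $\eta_j$ do not all vanish, both assertions follow.
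\end{proof}

One pair of orthogonal vectors now gives all the algebraic properties of $\rho$.

\begin{lemma} \label{lem:place}
$F$ is a valuation ring closed under $^\star$, the restriction of $\rho$ to $F$ is a place, and $\rho(\alpha^\star) = \rho(\alpha)^\star$ for $\alpha \in F$.
\end{lemma}

\begin{proof}
On $K$ and on $K'$, consider the operation $\tau(\alpha,\beta,\gamma) = -\alpha \beta^\star - \gamma^\star$. Let $\alpha, \beta, \gamma \in F$ and $\delta = \tau(\alpha,\beta,\gamma)$. Then the vectors
\[ x = \delta e_1 + \alpha e_2 + e_3 \quad\text{and}\quad y = e_1 + \beta e_2 + \gamma e_3 \]
are orthogonal. By Lemma~\ref{lem:coordinates}, there are $\eta_1, \eta_3 \in K'$ such that
\[ \phi[x] = [\eta_1 u_1 + \eta_3 \rho(\alpha) u_2 + \eta_3 u_3] \quad\text{and}\quad \phi[y] = [u_1 + \rho(\beta) u_2 + \rho(\gamma) u_3]. \]
These points are orthogonal as well, that is,
\[ \eta_1 \;=\; \eta_3 \, \tau(\rho(\alpha), \rho(\beta), \rho(\gamma)). \]
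In particular, $\eta_3 \neq 0$, for otherwise $\phi[x]$ would be $\{0\}$. By Lemma~\ref{lem:coordinates} again, $\delta \in F$ and $\eta_1 = \eta_3 \rho(\delta)$. Hence $\rho(\delta) = \tau(\rho(\alpha), \rho(\beta), \rho(\gamma))$.

Thus $F$ contains $0$ and $1$ and is closed under $\tau$, and $\rho$ preserves $0$, $1$, and $\tau$. The identities
\[ -\alpha = \tau(\alpha,1,0), \qquad \alpha^\star = -\tau(0,0,\alpha), \qquad \alpha\beta + \gamma = -\tau(\alpha,\beta^\star,\gamma^\star) \]
show that $F$ is a subring closed under $^\star$ and that $\rho \colon F \to K'$ is a ring homomorphism preserving $^\star$. By \eqref{fml:inverse}, $\alpha \notin F$ implies $\alpha^{-1} \in F$, and a non-zero $\alpha \in F$ is mapped to $0$ exactly if $\alpha^{-1} \notin F$. Hence $F$ is a valuation ring and $\rho$ is a place.
\end{proof}

\section{The representation of morphisms}
\label{sec:representation}

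It remains to apply $\rho$ coordinatewise.

\begin{theorem} \label{thm:general}
Let $H$ and $H'$ be finite-dimensional Hermitian spaces over any $\star$-sfields. Assume that $H$ has dimension $\geq 3$ and an orthogonal basis of vectors of equal length. Then every morphism $\phi \colon P(H) \to P(H')$ in \LOS\ is induced by a generalised semiunitary map.
\end{theorem}

\begin{proof}
With the notation of Section~\ref{sec:place}, let $F_H = F e_1 + \ldots + F e_n$ and
\[ \textstyle U \colon F_H \to H', \quad \sum_j \xi_j e_j \;\mapsto\; \sum_j \rho(\xi_j) u_j. \]
By Lemma~\ref{lem:place}, $U$ is additive and $U(\alpha x) = \rho(\alpha) U(x)$ for $\alpha \in F$. For $x = \sum_j \xi_j e_j$ and $y = \sum_j \zeta_j e_j$ in $F_H$, the normalised forms satisfy
\[ \textstyle (U(x), U(y)) \;=\; \sum_j \rho(\xi_j) \rho(\zeta_j)^\star \;=\; \rho\big( \sum_j \xi_j \zeta_j^\star \big) \;=\; \rho((x,y)). \]
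In terms of the original forms, this reads $(U(x), U(y)) = \rho((x,y) c^{-1}) \, d$.

Let now $x = \sum_j \xi_j e_j$ be any non-zero vector of $H$. Write $\phi[x] = [\sum_j \eta_j u_j]$ and choose $i$ such that $\eta_i \neq 0$. By Lemma~\ref{lem:projection}, $\eta_i u_i \in \phi[\xi_i e_i]$. Hence $\xi_i \neq 0$, and after replacing $x$ with $\xi_i^{-1} x$ we have $\xi_i = 1$. By Lemma~\ref{lem:coordinates}(ii), $x \in F_H$ and $\phi[x] = [U(x)]$; in particular, $U(x) \neq 0$. Thus $U$ is generalised semiunitary.

Finally, if a multiple $\alpha x$ lies in $F_H$, then its $i$-th coordinate $\alpha$ lies in $F$. Hence $U(\alpha x) = \rho(\alpha) U(x)$ either is $0$ or spans $\phi[x]$. Thus $U$ induces $\phi$.
\end{proof}

The main result of \cite{PaVe1} is a special case. In its setting, $K$ is a Baer ordered $\star$-field, so the fixed field $\{ \alpha \in K \colon \alpha^\star = \alpha \}$ carries a linear order. The fixed field is {\it Euclidean} if each of its positive elements has a square root in it, and $H$ is {\it positive definite} if all non-zero vectors have positive length. The spaces $P(H)$ of this kind make up the full subcategory \EOS\ of \LOS.

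\begin{theorem}[Paseka and Vetterlein] \label{thm:main}
Let $K$ be a Baer ordered $\star$-field whose fixed field is Euclidean, let $H$ be a positive definite Hermitian space over $K$ of finite dimension $\geq 3$, and let $H'$ be any finite-dimensional Hermitian space. Then every morphism $P(H) \to P(H')$ in \LOS\ is induced by a generalised semiunitary map. This applies in particular to all morphisms in \EOS\ between spaces of rank $\geq 3$.
\end{theorem}

\begin{proof}
Take an orthogonal basis $b_1, \ldots, b_n$ of $H$ and write $(b_i,b_i) = \sigma_i^2$, where $\sigma_i^\star = \sigma_i$. The vectors $\sigma_i^{-1} b_i$ form an orthonormal basis, so Theorem~\ref{thm:general} applies. The last assertion follows because the rank of $P(H)$, that is, the largest number of mutually orthogonal points, is $\dim H$.
\end{proof}

The proof is complete at this point, and we add two examples that indicate the scope of Theorem~\ref{thm:general}. In both, $\dim H = \dim H'$. Every orthogonality-preserving map $\phi$ is then a morphism; cf.\ \cite[Lemma~1]{PnVe}. Indeed, let $A$ be a subset of a maximal orthogonal set $D \subseteq P(H)$. Since $\phi(D)$ is maximal as well, we have
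\[ \phi(A\cc) \;=\; \phi((D \setminus A)^\perp) \;\subseteq\; \phi(D \setminus A)^\perp \;=\; \phi(A)\cc \]
and hence $\phi(A\cc)\cc = \phi(A)\cc$.

\begin{example}
Let $H = H' = \Complexes^n$, where $n \geq 3$, and let $\phi$ preserve orthogonality. Our normalisation does not alter the involution of a commutative field, so $\rho$ maps $F \cap \Reals$ to $\Reals$. Suppose that $0 < \alpha < 1$ and $\alpha \notin F$, and put $\gamma = \sqrt{\alpha^{-2} - 1}$. By \eqref{fml:inverse}, $\gamma^2 \in F$ and $\rho(\gamma^2) = -1$. As $F$ is a valuation ring, $\gamma \in F$, and the real number $\rho(\gamma)$ has the square $-1$, which is absurd. It follows that $\Reals \subseteq F$. Moreover, $\mathrm i \in F$ because $\mathrm i^{-1} = -\mathrm i$.

Thus $F = \Complexes$. Since the identity is the only endomorphism of the field $\Reals$, $\rho$ is the identity or the conjugation, and $U$ is a multiple of a unitary or antiunitary operator. This is \cite[Theorem~1]{PnVe}, obtained here without Gleason's theorem.
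\end{example}

The second example shows that the hypothesis on the basis cannot be deleted from Theorem~\ref{thm:general}, nor the word ``Euclidean'' from Theorem~\ref{thm:main}. It borrows Keller's device of sorting vectors into types \cite{Kel}.

\begin{example} \label{ex:types}
Let $K = {\mathbb Q}(s,t)$ with the identity involution. The lexicographic order of monomials assigns to each non-zero element of $K$ a degree in ${\mathbb Z}^2$ and a leading coefficient, and we order $K$ by the sign of the latter. Then $H = K^3$ is positive definite under the form
\[ (x,y) \;=\; \xi_1 \zeta_1 + s \, \xi_2 \zeta_2 + t \, \xi_3 \zeta_3. \]
For $x \neq 0$, the degrees of the non-zero summands of $(x,x)$ are distinct modulo $2{\mathbb Z}^2$. Let $i(x)$ be the index of the summand of largest degree; it depends only on $[x]$. The square of the $j$-th summand of $(x,y)$ is the product of the $j$-th summands of $(x,x)$ and $(y,y)$. Hence, if $i(x) = i(y)$, the summand of $(x,y)$ with this index has strictly largest degree, and $(x,y) \neq 0$.

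Consequently, if $f_1, f_2, f_3$ is the standard basis of $\Reals^3$, then $\phi[x] = [f_{i(x)}]$ defines a morphism from $P(H)$ to $P(\Reals^3)$ whose image is $\{ [f_1], [f_2], [f_3] \}$. No generalised semilinear map $U$ induces $\phi$. For otherwise there would be $x$ and $y$ with $[U(x)] = [f_1]$ and $[U(y)] = [f_2]$, and $[U(x) + U(y)]$ would be a fourth point of the image.
\end{example}

\section{Conclusion}
\label{sec:Conclusion}

The representation of morphisms by generalised semiunitary maps rests on property \eqref{M} and on a few orthogonality relations in dimension $3$. The order of the scalar field serves only to normalise a basis, and commutativity is not needed on either side. It was asked in \cite[Section~7]{PaVe1} whether the representation extends to a wider class of Hermitian spaces. Theorem~\ref{thm:general} provides such a class, which includes the standard spaces over the rationals and over the quaternions.

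Example~\ref{ex:types} shows that some restriction is unavoidable. We have not determined exactly which Hermitian spaces $H$ have the property that every morphism defined on $P(H)$ is induced by a generalised semiunitary map.

\begin{thebibliography}{PaVe2}

\bibitem[Bar]{Bar} V.~Bargmann, Note on Wigner's theorem on symmetry operations, {\it J. Math. Phys.} {\bf 5} (1964), 862--868.

\bibitem[Chi]{Chi} A.~Chirvasitu, Frame eversion and contextual geometric rigidity, arXiv:2601.11455.

\bibitem[Fau]{Fau} C.-A.~Faure, Partial lineations between arguesian projective spaces, {\it Arch. Math.} {\bf 79} (2002), 308--316.

\bibitem[Hal]{Hal} M.~Hall, Projective planes, {\it Trans. Amer. Math. Soc.} {\bf 54} (1943), 229--277.

\bibitem[Kel]{Kel} H.~A.~Keller, Ein nicht-klassischer Hilbertscher Raum, {\it Math. Z.} {\bf 172} (1980), 41--49.

\bibitem[Kli]{Kli} W.~Klingenberg, Projektive Geometrien mit Homomorphismus, {\it Math. Ann.} {\bf 132} (1956), 180--200.

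\bibitem[Mach]{Mach} F.~Machala, Homomorphismen projektiver R\"aume und verallgemeinerte semilineare Abbildungen, {\it \v Cas. P\v est. Mat.} {\bf 100} (1975), 142--154.

\bibitem[MaRo]{MaRo} L.~Man\v cinska, D.~E.~Roberson, Oddities of quantum colorings, arXiv:1801.03542.

\bibitem[PnVe]{PnVe} M.~Pankov, T.~Vetterlein, A geometric approach to Wigner-type theorems, arXiv:2012.02063.

\bibitem[PaVe1]{PaVe1} J.~Paseka, T.~Vetterlein, Categories of orthogonality spaces, arXiv:2003.03313.

\bibitem[PaVe2]{PaVe2} J.~Paseka, T.~Vetterlein, Adjointable maps between linear orthosets, arXiv:2501.06105.

\bibitem[Pir]{Pir} C.~Piron, {\it Foundations of Quantum Physics}, Benjamin, Reading, 1976.

\bibitem[Rad]{Rad} F.~Rad\'o, Darstellung nicht-injektiver Kollineationen eines projektiven Raumes durch verallgemeinerte semilineare Abbildungen, {\it Math. Z.} {\bf 110} (1969), 153--170.

\bibitem[Sem]{Sem} P.~\v Semrl, Wigner symmetries and Gleason's theorem, arXiv:2106.06182.

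\bibitem[Uhl]{Uhl} U.~Uhlhorn, Representation of symmetry transformations in quantum mechanics, {\it Ark. Fys.} {\bf 23} (1963), 307--340.

\bibitem[YuOh]{YuOh} S.~Yu, C.~H.~Oh, State-independent proof of Kochen--Specker theorem with 13 rays, {\it Phys. Rev. Lett.} {\bf 108} (2012), 030402.

\end{thebibliography}

\end{document}
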